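\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\C}{{\rm Cone}_\omega (G)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Fundamental groups of asymptotic cones via two permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F69; Secondary: 20F65, 20E22}
\keywords{asymptotic cone, fundamental group, retraction, wreath product}

\begin{document}

\begin{abstract}
We give a short self-contained proof of a theorem of Erschler and Osin: every
$\sigma$-compact geodesic space $M$ embeds isometrically into an asymptotic cone
of a $2$-generated group, and the embedding is $\pi_1$-injective if $M$ is
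uniformly locally simply connected. The group is generated by two explicit
permutations of a countable set, and no small cancellation theory is used.
Moreover, the group is elementary amenable and can be chosen independently of $M$.
\end{abstract}

\maketitle

\section{Introduction}

An asymptotic cone $\C$ of a finitely generated group $G$ is a limit, along an
ultrafilter $\omega$, of copies of $G$ in which the word metric is divided by
larger and larger numbers. Such limits originate in Gromov's work on polynomial
growth \cite{Gr81}, and the general definition is due to van den Dries and
Wilkie \cite{DW}.

The topology of the cones carries algebraic information. For example, a group
all of whose cones are simply connected has a finite presentation and satisfies
a polynomial isoperimetric inequality \cite{Gr93}. On the other hand, the cones
of familiar solvable groups may have uncountable non-free fundamental groups;
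see Burillo \cite{Bu} and, for a recent extension, Velut \cite{Ve}. Gromov
\cite{Gr93} raised the following problem.

\begin{prob}
Describe the subgroups of $\pi_1(\C)$ as $G$ ranges over finitely generated groups.
\end{prob}

Erschler and Osin showed that there is no restriction on countable subgroups.
The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[Erschler--Osin \cite{EO}]\label{main}
Suppose that a metric space $M$
\begin{enumerate}
\item[(M1)] is geodesic, and
\item[(M2)] is the union of an increasing sequence of compact subsets.
\end{enumerate}
Then $M$ admits an isometric embedding $\iota\colon M\to\C$ for some
$2$-generated group $G$ and some non-principal ultrafilter $\omega$. Suppose
further that
\begin{enumerate}
\item[(M3)] for some $\e>0$, every loop lying in a ball of radius $\e$ is
contractible in $M$.
\end{enumerate}
Then $\iota$ induces an injective homomorphism $\pi_1(M)\to\pi_1(\C)$.
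\end{thm}

As in \cite{EO}, one applies the theorem to a countable $2$-complex with a
prescribed fundamental group and obtains the next statement.

\begin{cor}
Every countable group embeds into $\pi_1(\C)$ for a suitable $2$-generated group
$G$ and a suitable ultrafilter $\omega$.
\end{cor}

In \cite{EO}, the space $M$ is approximated by finite graphs, their edges are
labelled by small cancellation words built from aperiodic words, and the labels
of cycles are imposed as relations. Each of the two assertions then needs its
own analysis of van Kampen diagrams. Dru\c tu and Sapir \cite[Section 7]{DS}
modified this construction so as to describe the whole cone and its fundamental
group, which we do not attempt. Isometric embeddings of suitably labelled graphs
into groups are also provided by graphical small cancellation theory \cite{Ol},
which again rests on diagrams.

We define $G$ by an action instead of a presentation. The idea is as follows.
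Put an infinite pile of cards at each vertex of a graph $\G$, and associate to
an edge the operation of moving the top cards from one of its ends to the other.
The product of these operations along any closed path is trivial, so $\G$ maps
into the group they generate. There is also a map back: mark one card and record
where it is. We realize these operations by words of nearly the same large
length in two permutations, in such a way that no word carries the marked card
across the graph appreciably faster. Thus a rescaled copy of $\G$ is a coarse
retract of $G$. This one fact gives both the lower bound on distances and the
injectivity on $\pi_1$.

Several ingredients are borrowed. From \cite{EO} we keep the use of finite
graphs on a sparse sequence of scales and the discretization of a homotopy by a
grid. The operations on piles are variants of the standard generators of
Houghton's groups \cite{Ho}. Storing countably many elements in one element of
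an unrestricted wreath product, and recovering them by commutators, is the
method of B.~H.~Neumann and H.~Neumann \cite{NN}. It was developed by P.~Hall,
and Olshanskii and Osin \cite{OO} gave a bi-Lipschitz version. Dilating a metric
by storing two sets of generators far apart is a device used by Brieussel and
Zheng \cite[Section 2]{BZ}. Our contribution is to combine these ideas so as to
obtain retractions onto arbitrary finite graphs with asymptotically sharp
constants.

Section 2 fixes notation and approximates $M$ by graphs. The group is
constructed in Section 3. The two assertions of Theorem \ref{main} are deduced
in Sections 4 and 5. Section 6, which is not needed for the theorem, records
some further properties of the group.

\section{Preliminaries}

\subsection{Asymptotic cones}
Let $G$ be a group with a fixed finite generating set. We write $|g|$ for the
word length and $d_G(g,h)=|g^{-1}h|$ for the word metric. Given a non-principal
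ultrafilter $\omega$ on the positive integers, consider the sequences $g(n)\in G$
with $|g(n)|=O(n)$, equipped with the pseudometric
$\lim_\omega d_G(g(n),h(n))/n$. The associated metric space is the
{\it asymptotic cone} $\C$. Its metric is denoted by $d_\omega$.

If $\omega$ contains the set $\{n_1<n_2<\dots\}$, then only the terms
$g_i=g(n_i)$ matter. In this case the points of the cone are the classes
$(g_i)_\omega$ of sequences with $|g_i|=O(n_i)$, and
$$
d_\omega\big((g_i)_\omega,(h_i)_\omega\big)=\lim\nolimits_\omega
\frac{d_G(g_i,h_i)}{n_i},
$$
where $\omega$ is transferred to the indices $i$ by the bijection $n_i\mapsto i$.

\subsection{Permutations of $\Z\times\Omega$}
Permutations act on the right, and $g^h=h^{-1}gh$. A family $(b_p)_{p\in\Z}$ of
permutations of a set $\Omega$ determines two permutations of $\Z\times\Omega$:
\begin{equation}\label{ab}
(p,u)a=(p+1,u),\qquad (p,u)b=(p,ub_p).
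\end{equation}
We call $\{p\}\times\Omega$ the {\it level} $p$. For a permutation $\sigma$ of
$\Omega$, let $[\sigma]_p$ be the permutation that acts as $\sigma$ on level $p$
and trivially on all other levels. Then
\begin{equation}\label{conj}
([\sigma]_p)^{a^k}=[\sigma]_{p+k},\qquad ([\sigma]_p)^{b}=[\sigma^{b_p}]_p .
\end{equation}

\subsection{Approximating graphs}
Let $M$ be a non-empty space satisfying (M1) and (M2), with metric $d_M$.
Compact metric spaces are separable, so we can fix a dense sequence
$q_1,q_2,\dots$ in $M$.

\begin{lem}\label{graphs}
For every $i\ge1$ there is a finite connected graph $\G_i$, whose vertex set
$V_i\subseteq M$ contains $q_1,\dots,q_i$, such that
\begin{enumerate}
\item[(a)] adjacent vertices are at distance at most $1/i$ in $M$;
\item[(b)] any $x,y\in\{q_1,\dots,q_i\}$ are joined in $\G_i$ by a path with at
most $i\,d_M(x,y)+1$ edges.
\end{enumerate}
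\end{lem}

\begin{proof}
Join each pair of distinct points $x,y\in\{q_1,\dots,q_i\}$ by a geodesic and
divide it into $\lceil i\,d_M(x,y)\rceil$ equal parts. Let $V_i$ consist of
$q_1,\dots,q_i$ and all division points. Declare two distinct points of $V_i$
adjacent if their distance is at most $1/i$.
\end{proof}

\section{Main construction}

All the group theory that we need is contained in one statement about graphs.
Our graphs have no loops or multiple edges.

\begin{prop}\label{retract}
Let $\G_1,\G_2,\dots$ be finite connected graphs with vertex sets $V_i$ and base
vertices $o_i$. There exist a group $G=\langle a,b\rangle$, positive integers
$\ell_1<\ell_2<\dots$, and maps $\alpha_i\colon V_i\to G$ and
$\rho_i\colon G\to V_i$ such that
\begin{enumerate}
\item[(i)] $\alpha_i(o_i)=1$, and $\rho_i(\alpha_i(x))=x$ for all $x\in V_i$;
\item[(ii)] if $x,y\in V_i$ are adjacent, then
$d_G(\alpha_i(x),\alpha_i(y))\le(1+1/i)\ell_i$;
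\item[(iii)] if $d_G(g,h)\le\ell_i$, then $\rho_i(g)$ and $\rho_i(h)$ are equal
or adjacent.
\end{enumerate}
\end{prop}

We first define $G$ and then prove two lemmas, one for (ii) and one for (iii).
Regard the graphs as disjoint, and let $E_i$ be the edge set of $\G_i$. Orient
the edges and number them by distinct positive integers, using each number at
most once in the whole sequence of graphs. We identify an edge with its number.

Let $\Omega$ be the disjoint union of the {\it piles}
$P_x=\{x\}\times\{0,1,2,\dots\}$, one for each vertex $x$, and the {\it lines}
$L_e=\{e\}\times\Z$, one for each edge $e$. For vertices $x\ne y$, let $s_{xy}$
be the permutation of $\Omega$ that lifts the top four cards from $P_x$ and puts
them, in the same order, on top of $P_y$. That is,
$$
(x,k)s_{xy}=\begin{cases}(y,k),&k<4,\\ (x,k-4),&k\ge4,\end{cases}
\qquad (y,k)s_{xy}=(y,k+4),
$$
and all other points are fixed. (The number four is dictated by Lemma
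\ref{upper}.) Put $s_{xx}=1$. Moving a packet from $x$ to $y$ and then from $y$
to $z$ amounts to moving it from $x$ to $z$, so for all vertices $x,y,z$ we have
\begin{equation}\label{cocycle}
s_{xy}s_{yz}=s_{xz}.
\end{equation}

For each edge $e$, going from $x$ to $y$, we use three more permutations of
$\Omega$. Each of them fixes the points not mentioned in its definition.
\begin{itemize}
\item $c_e$ is the shift $(e,k)\mapsto(e,k+1)$ of $L_e$.
\item $r_e$ is the reflection $(e,k)\mapsto(e,-k)$ of $L_e$.
\item $t_e$ is an involution that interchanges $L_e$ with $P_x\cup P_y$ and
satisfies
\begin{equation}\label{te}
t_e\,c_e^4\,t_e=s_{xy}.
\end{equation}
\end{itemize}
To see that $t_e$ exists, note that both $c_e^4$ on $L_e$ and $s_{xy}$ on
$P_x\cup P_y$ consist of four infinite cycles, one for each residue of $k$
modulo $4$. Hence some bijection $L_e\to P_x\cup P_y$ conjugates the first to
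the second, and we let $t_e$ act by this bijection and its inverse. Finally, let
$c=\prod_e c_e$ be the simultaneous shift of all lines.

Choose positive integers $\lambda_1<\lambda_2<\dots$ growing so fast that
\begin{equation}\label{lambda}
\lambda_i\ge i(4e+4)\quad\text{and}\quad\lambda_{i+1}>\lambda_i+e
\qquad\text{for all } e\in E_i .
\end{equation}
The numbers $\lambda_i+e$, where $i\ge1$ and $e\in E_i$, are then distinct, so
we may set
$$
b_0=c,\qquad b_{-e}=r_e,\qquad b_{\lambda_i+e}=t_e\qquad(i\ge1,\ e\in E_i),
$$
and $b_p=1$ for all other $p$.

\begin{defn}
Let $G$ be the group of permutations of $\Z\times\Omega$ generated by the
elements $a,b$ given by (\ref{ab}), with the word metric associated to $\{a,b\}$.
\end{defn}

\begin{lem}\label{upper}
If $e\in E_i$ goes from $x$ to $y$, then $[s_{xy}]_{\lambda_i}$ belongs to $G$
and has length at most $2\lambda_i+8e+8$.
\end{lem}

\begin{proof}
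We have $b_p^2=1$ for $p\ne0$, so $b^2=[c^2]_0$. The permutation
$r_ec^{-2}r_e$ agrees with $c^2$ on $L_e$ and with $c^{-2}$ elsewhere. Hence, by
(\ref{conj}), the element $z=b^2\,(b^{-2})^{a^{-e}ba^{e}}$ satisfies
$$
z=[c^2r_ec^{-2}r_e]_0=[c_e^4]_0 .
$$
By (\ref{conj}) and (\ref{te}),
$$
z^{a^{\lambda_i+e}ba^{-e}}=[t_ec_e^4t_e]_{\lambda_i}=[s_{xy}]_{\lambda_i}.
$$
The word on the left has $4+2(2e+1)+2(\lambda_i+2e+1)=2\lambda_i+8e+8$ letters.
\end{proof}

We now assign to each point of $\Omega$ a vertex, called its {\it colour}. The
points of $P_x$ have colour $x$. A point $u\in L_e$ has the colour of $ut_e$,
which is one of the two ends of $e$. Thus every $t_e$ preserves colours. The
colour of $(p,u)\in\Z\times\Omega$ is that of $u$.

\begin{lem}\label{lower}
Suppose that the colour of $\xi\in\Z\times\Omega$ lies in $V_i$ and that
$g\in G$ has length at most $2\lambda_i$. Then the colours of $\xi$ and $\xi g$
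are equal or adjacent in $\G_i$.
\end{lem}

\begin{proof}
Apply the letters of a shortest word for $g$ one at a time, and follow the
moving point $(p,u)$, starting at $\xi$. A letter $a^{\pm1}$ changes $p$ by one
and keeps $u$. A letter $b^{\pm1}$ keeps $p$ and applies one of
$1,c^{\pm1},r_e,t_e$ to $u$. The permutations $t_e$ preserve colours, while $c$
and the $r_e$ fix the piles pointwise and map every line to itself. So a step
that changes the colour occurs on a level $p\le0$, with $u$ in some line $L_e$,
and it replaces one end of $e$ by the other. In particular, the colour stays in
$V_i$, and $e\in E_i$.

Suppose that a change of colour in $L_e$ is followed, at some later time, by one
in a different line. In between, $u$ must leave $L_e$. Only $t_e$ can take it
out, and $t_e$ is applied only on level $\lambda_i+e$. Travelling from a
non-positive level to this level and back takes more than $2\lambda_i$ letters,
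a contradiction. Thus all changes of colour occur between the two ends of a
single edge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{retract}]
Put $\ell_i=2\lambda_i$. Let $\xi_i=(\lambda_i,(o_i,0))$ be the top card of the
pile $P_{o_i}$ on level $\lambda_i$, and define
$$
\alpha_i(x)=[s_{o_ix}]_{\lambda_i},\qquad
\rho_i(g)=\text{the colour of }\xi_ig .
$$
Then $\alpha_i(o_i)=1$, and
$\alpha_i(x)^{-1}\alpha_i(y)=[s_{xy}]_{\lambda_i}$ by (\ref{cocycle}). Since
$\G_i$ is connected, Lemma \ref{upper} shows that $\alpha_i$ takes values in
$G$. It also gives (ii), because $8e+8\le\ell_i/i$ for $e\in E_i$ by
(\ref{lambda}). Next, $\xi_i\alpha_i(x)=(\lambda_i,(x,0))$ has colour $x$, which
proves (i). Finally, $\rho_i$ takes values in $V_i$ by Lemma \ref{lower} and
induction on word length. The same lemma, applied to the point $\xi_ig$ and the
element $g^{-1}h$, gives (iii).
\end{proof}

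\section{Embedding of the space}

Let $M$ satisfy (M1) and (M2). Apply Proposition \ref{retract} to the graphs of
Lemma \ref{graphs}, with $o_i=q_1$. Put $n_i=i\ell_i$, and take any
non-principal ultrafilter $\omega$ containing $\{n_1,n_2,\dots\}$. For $x\in M$,
choose a point $x_i\in\{q_1,\dots,q_i\}$ nearest to $x$. Then $x_i\to x$.

By Lemma \ref{graphs}(b) and property (ii), for all $x,y\in M$ we have
\begin{equation}\label{up}
\frac{d_G(\alpha_i(x_i),\alpha_i(y_i))}{n_i}\le
\Big(1+\frac1i\Big)\Big(d_M(x_i,y_i)+\frac1i\Big).
\end{equation}
Any $g,h\in G$ are joined by $\lceil d_G(g,h)/\ell_i\rceil$ steps of length at
most $\ell_i$. So property (iii) and Lemma \ref{graphs}(a) give
\begin{equation}\label{down}
d_M(\rho_i(g),\rho_i(h))\le\frac{d_G(g,h)}{n_i}+\frac1i .
\end{equation}

\begin{prop}\label{isom}
The formula $\iota(x)=(\alpha_i(x_i))_\omega$ defines an isometric embedding
$\iota\colon M\to\C$.
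\end{prop}

\begin{proof}
Taking $y=q_1$ in (\ref{up}) gives $|\alpha_i(x_i)|=O(n_i)$, so $\iota(x)$ is a
point of the cone. Passing to the limit in (\ref{up}), we get
$d_\omega(\iota(x),\iota(y))\le d_M(x,y)$. For the opposite inequality, take
$g=\alpha_i(x_i)$ and $h=\alpha_i(y_i)$ in (\ref{down}). By (i), the left-hand
side equals $d_M(x_i,y_i)$, which tends to $d_M(x,y)$.
\end{proof}

\section{Embedding of the fundamental group}

We keep the notation of Section 4. To finish the proof of Theorem \ref{main}, we
use one of the maps $\rho_i$ to bring a null-homotopy back from the cone to $M$.

\begin{prop}
If $M$ also satisfies (M3), then the homomorphism $\pi_1(M)\to\pi_1(\C)$ induced
by $\iota$ has trivial kernel.
\end{prop}

\begin{proof}
Let $S$ be a square and $\gamma\colon\partial S\to M$ a loop. Suppose that
$\iota\circ\gamma$ extends to a continuous map $F\colon S\to\C$. We have to
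extend $\gamma$ over $S$. By uniform continuity, we can divide $S$ by a finite
grid so that the $F$-image of each edge of the grid has diameter less than $\e/2$.

For each vertex $v$ of the grid we choose a representative
$F(v)=(g_i^v)_\omega$ and points $f_i(v)\in M$ as follows.
\begin{itemize}
\item If $v$ is interior, take any representative and put $f_i(v)=\rho_i(g_i^v)$.
\item If $v\in\partial S$ and $x=\gamma(v)$, take $g_i^v=\alpha_i(x_i)$ and put
$f_i(v)=x$.
\end{itemize}
In the second case $\rho_i(g_i^v)=x_i\to x$. So in both cases
$d_M(f_i(v),\rho_i(g_i^v))\to0$, and (\ref{down}) shows that for every edge $vw$
of the grid
$$
\lim\nolimits_\omega d_M(f_i(v),f_i(w))\le d_\omega(F(v),F(w))<\e/2 .
$$
As there are finitely many edges, we can fix one index $i$ such that
$d_M(f_i(v),f_i(w))<\e/2$ for all of them.

Extend $f_i$ to the edges of the grid, using $\gamma$ on $\partial S$ and
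geodesics of $M$ on the remaining edges. The image of every edge has diameter
less than $\e/2$; for the edges in $\partial S$ this holds because $\iota$ is
isometric. Hence the boundary of each small square is mapped into the open ball
of radius $\e$ about the image of one of its corners. By (M3), the map extends
over each small square. Together these extensions form a continuous map
$S\to M$ that equals $\gamma$ on $\partial S$.
\end{proof}

\section{Concluding remarks and questions}

Condition (M2) was used only to find a dense sequence, so it can be replaced by
separability.

One group serves all spaces $M$, with only the ultrafilter depending on $M$.
Indeed, apply Proposition \ref{retract} to a sequence in which every finite
connected graph with a base vertex occurs, up to isomorphism, infinitely often.
The graphs of Lemma \ref{graphs} then occur as a subsequence, and properties
(i)--(iii) survive passing to a subsequence and renumbering.

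The explicit form of the generators also gives control over the algebraic
structure of $G$. Recall that the {\it elementary amenable} groups form the
smallest class that contains the finite and the abelian groups and is closed
under subgroups, quotients, extensions and directed unions.

\begin{prop}
The group $G$ of Section 3 is elementary amenable.
\end{prop}

\begin{proof}
The conjugates $b^{a^j}$ generate a normal subgroup with cyclic quotient. So it
suffices to treat $K=\langle b^{a^j}:|j|\le k\rangle$ for each $k$. This group
preserves every level $p$ and acts on it through
$K_p=\langle b_{p-k},\dots,b_{p+k}\rangle$.

If $|p|>k$, then $K_p$ is generated either by reflections $r_e$ or by at most
$2k+1$ of the involutions $t_e$, so its orbits have at most $2k+2$ points. A
finitely generated group has only finitely many subgroups of a given finite
index. Hence $K$ acts on the union of these levels through a finite group.

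It remains to show that each of the finitely many groups $K_p$ with $|p|\le k$
is elementary amenable. Such a group preserves a finite union $\Omega'$ of piles
and lines, and acts on the complement of $\Omega'$ through the cyclic group
generated by $c$. Cut the lines in $\Omega'$ into half-lines, and split the
half-lines and piles into residue classes modulo $4$. This divides $\Omega'$
into finitely many rays. Each generator of $K_p$ maps a tail of every ray onto a
tail of some ray, preserving the outward order. So in a subgroup of finite
index, each element eventually translates every ray along itself. The
translation numbers define a homomorphism from this subgroup to an abelian
group. Its kernel acts on $\Omega'$ by finitely supported permutations, and thus
through a locally finite group.
\end{proof}

Consequently, there is a single $2$-generated elementary amenable group $G$ such
that every countable group embeds into $\pi_1(\C)$ for some $\omega$. We do not
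know whether some finitely generated solvable group has this property.

\end{document}
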